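\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\cM{\mathcal{M}}
\newcommand\an[1]{\langle #1\rangle}
\newcommand\eps{\varepsilon}

\title{A Brenier theorem for martingale transports in finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which cost functions force an optimal martingale transport to be induced by a map. We exhibit an explicit cost with the following property. In every dimension, for any finite chain of marginals in convex order whose last member is absolutely continuous, the optimal martingale is unique and its whole path is a function of its terminal value. The same holds for a generic bounded continuous cost, and for every cost satisfying a twist condition along lines. We also find the exact regularity threshold: the gradient of such a cost can have any concave modulus of continuity weaker than Lipschitz, but it cannot be locally Lipschitz. The proofs require neither irreducibility of the marginals nor existence of dual optimisers.
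\end{abstract}

\maketitle

\section{Introduction}

The modern theory of optimal transport starts from the theorem of Brenier \cite{Br}. It provides one cost, $\an{x,y}$, for which the optimal transport is unique and induced by a map, for all square integrable marginals of which one is absolutely continuous. Gangbo and McCann \cite{GM} extended this to other costs, through what is now called the twist condition. Martingale optimal transport was introduced in \cite{BHP,GHT} to compute model-independent bounds for option prices. It restricts the competitors to laws of martingales, and the search for a counterpart of Brenier's theorem has guided much of its development.

On the line, Beiglb\"ock and Juillet \cite{BJ} found costs whose optimiser is unique and lies on two graphs, and Henry-Labord\`ere and Touzi \cite{HT} made this solution explicit. Higher dimensions are harder. Following Ghoussoub, Kim and Lim \cite{GKL}, Ob{\l}\'oj and Siorpaes \cite{OS} and De March and Touzi \cite{DMT} showed that the marginals split the space into convex components which confine all martingale transports. There can be uncountably many components, of different dimensions, and optimising sequences for the dual problem may degenerate across them. Pointwise dual optimisers can fail to exist even for smooth costs and compactly supported marginals \cite{DM}. The classical proof of Brenier's theorem, which differentiates a dual optimiser, is therefore not available.

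To state our results, fix $d,n\geq1$. Let $\mu_0\preceq_c\dots\preceq_c\mu_n$ be probability measures on $\bR^d$ with finite first moments, increasing in convex order. The set $\cM=\cM(\mu_0,\dots,\mu_n)$ of laws of martingales $(X_0,\dots,X_n)$ with $X_j\sim\mu_j$ is non-empty by Strassen's theorem \cite{St}. A \emph{cost} is a continuous function $c:(\bR^d)^{n+1}\to\bR$. We consider the problem
\begin{equation}\label{eq:P}
\max_{\pi\in\cM}\int c\,d\pi
\end{equation}
under the usual integrability assumption
\begin{equation}\label{eq:dom}
|c(x_0,\dots,x_n)|\leq\sum_{j=0}^nf_j(x_j)\quad\text{for some continuous }0\leq f_j\in L^1(\mu_j).
\end{equation}
A martingale which is determined by its initial value is constant, so a map can only run backward in time. We say that $\pi\in\cM$ is \emph{induced by a map} if $(X_0,\dots,X_{n-1})=T(X_n)$ $\pi$-a.s.\ for some Borel function $T$.

Such transports were studied by Nutz, Wang and Zhang \cite{NWZ}. They proved that for $d=n=1$ and atomless $\mu_1$ they exist and are dense in $\cM$. They also remarked that they knew of no previously described coupling with this property for reasonably general marginals. Ercan \cite{Er} obtained density results in $\bR^d$ under additional hypotheses, for instance on the affine hulls of the conditional laws. These results supply many maps. The question answered by Brenier's theorem is a different one: does an optimal transport problem single out one of them?

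\begin{definition}\label{def:B}
A cost $c$ is a \emph{Brenier cost} if, for all marginals $\mu_0\preceq_c\dots\preceq_c\mu_n$ which satisfy \eqref{eq:dom} and have $\mu_n$ absolutely continuous, problem \eqref{eq:P} has a unique maximiser and this maximiser is induced by a map.
\end{definition}

To our knowledge no Brenier cost was known, even for $d=n=1$. Let $(i_l,j_l)_{l\geq1}$ run periodically through $\{1,\dots,d\}\times\{1,\dots,dn\}$. Write $y^i$ for the coordinates of $y\in\bR^d$ and $e_j$ for the standard basis of $\bR^{dn}$, and define $g:\bR^d\to\bR^{dn}$ by
\begin{equation}\label{eq:g}
g(y):=\sum_{l\geq1}\frac{l!}{N_l^2}\cos\big(N_l\,y^{i_l}\big)\,e_{j_l},\qquad N_l:=2^{l^2}.
\end{equation}
This function is bounded and of class $C^{1,\alpha}$ for every $\alpha<1$. Recall that a function is \emph{locally semiconvex} if on each ball it becomes convex after adding a multiple of $|x|^2$. Our main result is the following.

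\begin{theorem}\label{thm:main}
For all $d,n\geq1$,
\[
c_*(x_0,\dots,x_n):=\an{(x_0,\dots,x_{n-1}),\,g(x_n)}
\]
is a Brenier cost. So is $c_0+\eps c_*$, for every locally semiconvex $c_0$ and every $\eps\neq0$.
\end{theorem}

For $n=1$ this says that, whenever $\mu\preceq_c\nu$ and $\nu$ has a density, exactly one martingale transport maximises $\bE\an{X,g(Y)}$, and under it $X=T(Y)$. Nothing is assumed about $\mu$ or about the convex components. The second assertion applies to every $C^2$ cost $c_0$ and to the distance $|x_1-x_0|$. In fact Brenier costs are the rule.

\begin{theorem}\label{thm:generic}
The Brenier costs contain a dense $G_\delta$ subset of the space of bounded continuous costs with the uniform norm.
\end{theorem}

We stress that this set does not depend on the marginals. In financial terms, for a generic payoff the extremal model is unique whenever the terminal prices have a joint density, and in that model the terminal prices reveal the whole price history.

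The function $g$ is not twice differentiable, and one might hope for a more familiar cost. Our third result shows that there is none. By a \emph{modulus} we mean a concave non-decreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$.

\begin{theorem}\label{thm:sharp}
Let $d,n\geq1$ and let $\omega$ be a modulus. There is a Brenier cost $c\in C^1$ whose gradient has modulus of continuity $O(\omega)$ on every compact set if and only if
\[
\lim_{\delta\downarrow0}\omega(\delta)/\delta=\infty .
\]
Indeed, for every cost with locally Lipschitz gradient there are compactly supported marginals, with $\mu_n$ absolutely continuous, and a maximiser which is not induced by a map.
\end{theorem}

Here is the idea behind Theorem \ref{thm:main}, for $n=1$. If a dual optimiser existed, it would give a convex function $F(y,\xi)$ on $\bR^d\times\bR^d$ with $X\in\partial_\xi F(Y,g(Y))$. The oscillations of $g$ keep its graph away from the ridges of $F$, so we would get $X=\nabla_\xi F(Y,g(Y))$. Since $F$ need not exist, we work with approximate dual optimisers. As in \cite{OS}, these give a sequence of convex functions whose only control comes from the marginals. For each of them we find a single segment on which it is bounded modulo an affine function, and which meets the set where the map property fails in a definite length. We then pass to the limit along these moving segments. The convex components never have to be identified.

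The segments are found by approximating with cones which have finitely many vertices. We borrow this idea from the work of Caravenna and Daneri \cite{CD} on faces of convex functions. Solving a Monge problem without disintegrating the marginals is in the spirit of Champion and De Pascale \cite{CDP}. The function $g$ is a lacunary series of Weierstrass type; compare Kohn's example \cite{Ko} on approximation by $C^2$ functions in the sense of Lusin. Two other results are related to ours but address different problems. Kramkov and Xu \cite{KX} obtain optimal backward maps when the initial law is left free. Ghoussoub, Kim and Palmer \cite{GKP} use a stochastic twist condition to show that optimal Brownian stopping times are hitting times.

Section \ref{sec:ex} gives two examples which show what can go wrong. In Section \ref{sec:twist} we introduce our twist condition, prove that it implies the Brenier property, and deduce the three theorems. The proofs of three auxiliary statements are collected in Section \ref{sec:proofs}.

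\section{Examples}\label{sec:ex}

\begin{example}\label{ex:smooth}
Let $d=n=1$ and $c(x,y)=xy^2$, a cost of the type considered in \cite{BJ,HT}. Let $\nu$ be uniform on $[-1,1]$. Let $\mu$ have density $\frac14$ on $[-1,0]$ and an atom of mass $\frac34$ at $\frac16$. The martingale property gives
\[
\bE[XY^2]=\tfrac16\bE[Y^2]-\bE\big[(\tfrac16-X)X^2\big]-\bE\big[(\tfrac16-X)(Y-X)^2\big].
\]
The first two terms are fixed by the marginals. So the unique maximiser leaves the mass of $\mu$ on $[-1,0]$ in place and spreads the atom over the rest of $\nu$, whose barycentre is $\frac16$. Each $y\in(-1,0)$ is reached both from $y$ and from $\frac16$, and the maximiser is not induced by a map. The proof of Theorem \ref{thm:sharp} looks for this pattern, in which resting and moving mass arrive at the same points.
\end{example}

\begin{example}\label{ex:singular}
Brenier's theorem remains true for marginals which vanish on sets of Hausdorff dimension $d-1$ \cite{Mc}. In Definition \ref{def:B}, absolute continuity cannot be weakened in this way when $d\geq2$. We modify an example from \cite{NWZ}.

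Let $U$ be uniform on $[0,1]$ with binary digits $U_1,U_2,\dots$, and set $V:=\sum_kU_{k^2}2^{-k}$. Prescribing a dyadic square of side $2^{-m}$ for $(U,V)$ prescribes at least $2m-\sqrt m$ digits of $U$, so this event has probability at most $2^{-2m+\sqrt m}$. Let $W$ be uniform on $[0,1]^{d-2}$ and let $\epsilon_1,\epsilon_2$ be symmetric signs, with $U,W,\epsilon_1,\epsilon_2$ independent. Let $\mu$ and $\nu$ be the laws of
\[
(U,V+\epsilon_1,W)\qquad\text{and}\qquad(U,V+\epsilon_1+\epsilon_2,W).
\]
By the bound above, $\nu$ vanishes on every set of Hausdorff dimension less than $d$. Comparing second moments, every martingale transport preserves $U$ and $W$. Given these it is, up to a shift, a martingale transport from $\frac12(\delta_{-1}+\delta_1)$ to $\frac14\delta_{-2}+\frac12\delta_0+\frac14\delta_2$. A map would have to send exactly the pair $\{-2,2\}$ to one of the points $\pm1$, but this pair has barycentre $0$. So no element of $\cM(\mu,\nu)$ is induced by a map.
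\end{example}

\section{Twisted costs governing martingale transports}\label{sec:twist}

\subsection{Notation}

We write $|E|$ for the Lebesgue measure of $E$, $B_R$ for the closed ball of radius $R$ centred at the origin, and $\mu(f)$ for $\int f\,d\mu$. For a path $X=(X_0,\dots,X_n)$ we put $Z_k:=(X_0,\dots,X_k)$. For $0\leq k<n$ we put
\[
c_k(z,y):=c(z,y,\dots,y),\qquad z\in(\bR^d)^{k+1},\ y\in\bR^d .
\]

We use duality without attainment, in the form of \cite[Theorem 2.1]{Za}; see also \cite{BHP}. Under \eqref{eq:dom} the maximum in \eqref{eq:P} is attained. Moreover, for every $\eta>0$ there are continuous functions $\varphi_j\in L^1(\mu_j)$ and bounded continuous functions $h_j:(\bR^d)^{j+1}\to\bR^d$ such that
\begin{equation}\label{eq:Delta}
\Delta(x):=\sum_{j=0}^n\varphi_j(x_j)+\sum_{j=0}^{n-1}\an{h_j(x_0,\dots,x_j),x_{j+1}-x_j}-c(x)\geq0
\end{equation}
for all $x$, and $\sum_j\mu_j(\varphi_j)$ exceeds the maximum by at most $\eta$. In particular $\int\Delta\,d\pi\leq\eta$ for every maximiser $\pi$.

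\subsection{Twist along lines}

Let $b:\bR^m\times\bR^d\to\bR$ be continuous. Given a line $y(t)=\bar y+tv$ with $|v|=1$, and $\gamma=(z,\alpha,\beta)\in\bR^m\times\bR\times\bR$, we write
\[
u_\gamma(t):=b(z,y(t))+\alpha+\beta t
\]
and call $z$ the \emph{label} of $\gamma$. The affine term stands for the martingale constraint.

\begin{definition}\label{def:twist}
The function $b$ is \emph{twisted} if the following holds for every line and every non-empty compact set $\Gamma\subset\bR^{m+2}$: for almost every $t$, all maximisers of $\gamma\mapsto u_\gamma(t)$ over $\Gamma$ have the same label. A cost $c$ is \emph{twisted} if $c_0,\dots,c_{n-1}$, as defined above, are twisted.
\end{definition}

Adding to $b$ a continuous function of $y$ alone does not affect this property.

\begin{example}[Example \ref{ex:smooth} continued]
For $b(x,y)=xy^2$ and $y(t)=t$, the functions $\frac16t^2-(\frac16-x)(t-x)^2$ with $x\in[-1,0]\cup\{\frac16\}$ are of the form $u_\gamma$ with label $x$. At every $t\in[-1,0]$ the maximum is attained by the two labels $t$ and $\frac16$. So $b$ is not twisted.
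\end{example}

\begin{theorem}\label{thm:twist}
Every twisted cost is a Brenier cost.
\end{theorem}

We do not claim the converse. Twisted costs are supplied by the next proposition, which is proved in Section \ref{sec:lac}.

\begin{proposition}\label{prop:lac}
Define $g$ by the series \eqref{eq:g}, with any $N_l\geq1$ satisfying $N_{l+1}\geq(l+1)N_l$. Let $\chi:\bR^m\to\bR^{dn}$ be continuous and injective, and let $b_0:\bR^m\times\bR^d\to\bR$ be locally semiconvex. Then $b(z,y):=b_0(z,y)+\an{\chi(z),g(y)}$ is twisted.
\end{proposition}

Failure of the twist condition can be detected approximately. Let $R\geq1$ and $\eps\geq0$. An \emph{$(R,\eps)$-tie} for $b$ consists of a line with $|\bar y|\leq R$ and a compact set $\Lambda$ of triples $(t,\gamma,\gamma')$ with $|t|,|\gamma|,|\gamma'|\leq R$, such that:
\begin{enumerate}
\item[(a)] the projection of $\Lambda$ on the $t$-axis has measure at least $1/R$;
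\item[(b)] in each triple, the labels of $\gamma$ and $\gamma'$ are at distance at least $1/R$;
\item[(c)] $u_\zeta(t)\leq\min\{u_\gamma(t),u_{\gamma'}(t)\}+\eps$ for all $(t,\gamma,\gamma')\in\Lambda$ and all $\zeta\in\Gamma_\Lambda$.
\end{enumerate}
Here $\Gamma_\Lambda$ is the set of all second and third entries of triples in $\Lambda$.

\begin{lemma}\label{lem:tie}
The function $b$ is twisted if and only if it has no $(R,0)$-tie for any integer $R$. If $b$ has an $(R,\eps)$-tie for all small $\eps>0$, with the same $R$, then it has an $(R,0)$-tie.
\end{lemma}

\begin{proof}
An $(R,0)$-tie violates Definition \ref{def:twist} with $\Gamma=\Gamma_\Lambda$. Conversely, suppose that the definition fails for some line and some $\Gamma$. Consider the triples in which $|t|\leq R$ and $\gamma,\gamma'$ are maximisers at $t$ satisfying (b). They form a compact set, which is an $(R,0)$-tie once $R$ is large.

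Now take ties $\Lambda_i$ with $\eps_i\to0$. Along a subsequence, $\bar y$ and $v$ converge and $\Lambda_i\to\Lambda$ in Hausdorff distance. Properties (b) and (c) pass to the limit by continuity. Every neighbourhood of the projection of $\Lambda$ eventually contains the projection of $\Lambda_i$, so (a) follows from outer regularity.
\end{proof}

\subsection{Needles and the proof of Theorem \ref{thm:twist}}

The following lemma replaces the convex components in our argument. The point is that its lower bound does not depend on $\Phi$. It is proved in Section \ref{sec:needle}.

\begin{lemma}\label{lem:needle}
Let $\Phi:\bR^d\to\bR$ be convex and let $M>0$. Let $K,E\subset B_R$ be non-empty compact sets at distance at least $r>0$. Suppose that for every $y\in E$ there is an affine function $a$, supporting $\Phi$ at some point of $K$, with $\Phi(y)-a(y)<M$. Then there are a segment $S\subset B_R$ and an affine function $a$ such that
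\[
0\leq\Phi-a\leq M\ \text{ on }S\qquad\text{and}\qquad \operatorname{length}(S\cap E)\geq\frac{r\,|E|}{2d\,|B_R|}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Fix marginals as in Definition \ref{def:B}. It suffices to show that every maximiser is induced by a map. Indeed, the average of two maximisers is a maximiser, and if it is concentrated on a graph then the two coincide.

Suppose that a maximiser $\pi$ is not induced by a map. Let $X$ and $X'$ have law $\pi$, share their terminal value $Y$, and be conditionally independent given $Y$. Then $\bP(X\neq X')>0$. On this event consider the largest $k$ with $(X_k,X_k')\neq(Y,Y)$. It satisfies $k<n$ and $Z_k\neq Z_k'$. By symmetry and countable additivity, we can therefore fix $k<n$, $R\geq1$ and disjoint closed balls $K,K'\subset B_R$ such that the event
\[
\Omega_0:=\left\{\begin{array}{c}X_j=X_j'=Y\text{ for all }j>k,\quad X_k\in K,\quad Y\in K',\\[2pt] |Z_k|\leq R,\quad|Z_k'|\leq R,\quad|Z_k-Z_k'|\geq1/R\end{array}\right\}
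\]
has probability $p>0$. Let $0<\eps\leq p/8$, and choose dual functions as in \eqref{eq:Delta} with $\eta=\eps^2$. We will construct an $(R',\eps)$-tie for $c_k$ with $R'$ independent of $\eps$. By Lemma \ref{lem:tie} this contradicts the twist condition.

\smallskip
\emph{Step 1: a convex function controlled by the marginals.} For $z=(x_0,\dots,x_k)$ define the affine function
\[
\ell_z(y):=-\sum_{j\leq k}\varphi_j(x_j)-\sum_{j<k}\an{h_j(x_0,\dots,x_j),x_{j+1}-x_j}-\an{h_k(z),y-x_k},
\]
and put $\psi:=\sum_{j>k}\varphi_j$. Then
\begin{equation}\label{eq:defect}
\psi(y)-\ell_z(y)-c_k(z,y)=\Delta(z,y,\dots,y)\geq0 .
\end{equation}
Let $\underline f(z):=\sum_{j\leq k}f_j(x_j)$ and $\overline f(y):=\sum_{j>k}f_j(y)$, and set
\[
\Phi(y):=\sup_z\big\{\ell_z(y)-\underline f(z)\big\}.
\]
By \eqref{eq:defect} and \eqref{eq:dom} we have $\Phi\leq\psi+\overline f$, so $\Phi$ is a finite convex function.

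For fixed $z$, evaluate \eqref{eq:Delta} at $(z,X_{k+1},\dots,X_n)$, use \eqref{eq:dom}, and condition on $X_{k+1}$. The terms containing $h_j$ with $j>k$ disappear, by the martingale property. This leaves
\[
\ell_z(X_{k+1})-\underline f(z)\leq\bE\Big[\sum_{j>k}(\varphi_j+f_j)(X_j)\Bigm|X_{k+1}\Big]\quad\text{a.s.}
\]
The left side is continuous in $z$. Taking the supremum over a countable dense set of $z$ gives $\mu_{k+1}(\Phi)\leq\sum_{j>k}\mu_j(\varphi_j+f_j)$. On the other hand,
\[
\mu_k(\Phi)\geq\bE\big[\ell_{Z_k}(X_k)-\underline f(Z_k)\big]=-\sum_{j\leq k}\mu_j(\varphi_j+f_j).
\]
Since $\sum_j\mu_j(\varphi_j)\leq1+\sum_j\mu_j(f_j)$, we obtain
\[
\mu_{k+1}(\Phi)-\mu_k(\Phi)\leq M_0:=1+2\sum_{j=0}^n\mu_j(f_j).
\]
Choose affine functions $a_x$ supporting $\Phi$ at $x$, Borel in $x$. The random variable $\Phi(X_{k+1})-a_{X_k}(X_{k+1})$ is non-negative. Conditioning on $X_k$ shows that its mean is $\mu_{k+1}(\Phi)-\mu_k(\Phi)$. With $M:=4M_0/p$, Markov's inequality gives
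\begin{equation}\label{eq:markov}
\bP\big(\Phi(X_{k+1})-a_{X_k}(X_{k+1})>M\big)\leq p/4 .
\end{equation}

\emph{Step 2: a needle.} Let $\Sigma$ be the set of triples $(z,z',y)$ such that:
\begin{itemize}
\item $|z|,|z'|\leq R$, $|z-z'|\geq1/R$ and $y\in K'$;
\item $\Delta(z,y,\dots,y)\leq\eps$ and $\Delta(z',y,\dots,y)\leq\eps$;
\item $\Phi(y)-a(y)\leq M$ for some affine $a$ supporting $\Phi$ at a point of $K$.
\end{itemize}
The affine functions in the last condition form a compact family. So $\Sigma$ is compact, and so is its projection $E$ on the $y$-variable. Each of the events $\{\Delta(X)>\eps\}$ and $\{\Delta(X')>\eps\}$ has probability at most $\eps$. Together with \eqref{eq:markov} this gives
\[
\mu_n(E)\geq p-2\eps-p/4\geq p/2 .
\]
Since $\mu_n$ is absolutely continuous, $|E|$ is bounded below by a positive constant independent of $\eps$. This is the only place where absolute continuity is used.

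Apply Lemma \ref{lem:needle} with $M+1$ in place of $M$. We get a segment $\{y(t)=\bar y+tv:0\leq t\leq L\}\subset B_R$, with $|v|=1$ and $L\leq2R$, and an affine function $a$ such that
\begin{equation}\label{eq:needle}
0\leq(\Phi-a)(y(t))\leq M+1\ \text{ on }[0,L],\qquad|\{t\in[0,L]:y(t)\in E\}|\geq4\lambda .
\end{equation}
Here $\lambda>0$ does not depend on $\eps$.

\smallskip
\emph{Step 3: a tie.} For each $z$ write $(\ell_z-a)(y(s))=\alpha(z)+\beta(z)s$, and put $\gamma(z):=(z,\alpha(z),\beta(z))$. The set
\[
\Lambda:=\big\{(t,\gamma(z),\gamma(z')):\ \lambda\leq t\leq L-\lambda,\ (z,z',y(t))\in\Sigma\big\}
\]
is compact. Its projection on the $t$-axis has measure at least $2\lambda$, and in each triple the labels are at distance at least $1/R$. By \eqref{eq:defect}, with $b=c_k$,
\[
u_{\gamma(\tilde z)}(t)=(\psi-a)(y(t))-\Delta(\tilde z,y(t),\dots,y(t))\qquad\text{for every }\tilde z .
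\]
Hence $\Lambda$ satisfies (c).

It remains to bound $\alpha$ and $\beta$ on $\Lambda$. Let $C$ be the maximum of $\underline f(z)+\overline f(y)$ over $|z|,|y|\leq R$, and take a triple in $\Lambda$. On the whole segment, \eqref{eq:needle} gives
\[
\ell_z-a\leq\Phi-a+C\leq M+1+C .
\]
At the point $y=y(t)$, \eqref{eq:defect} gives
\[
\ell_z(y)\geq\psi(y)-C-1\geq\Phi(y)-2C-1\geq a(y)-2C-1 .
\]
Since $t$ is at distance at least $\lambda$ from both ends of $[0,L]$, it follows that $|\beta(z)|\leq(M+3C+2)/\lambda$. Then $\alpha(z)$ is also bounded independently of $\eps$. The same bounds hold for $z'$. Thus $\Lambda$ is an $(R',\eps)$-tie with $R'$ independent of $\eps$, as required.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c$ be the sum of $\eps c_*$ and a locally semiconvex function, possibly zero. For each $k<n$, $c_k(z,y)$ is the sum of three terms: a locally semiconvex function, the term $\an{(\eps z,0),g(y)}$, and a continuous function of $y$ alone. It is twisted by Proposition \ref{prop:lac}, and Theorem \ref{thm:twist} applies.
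\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
An $(R,0)$-tie for $\tilde c_k$ is an $(R,2\|c-\tilde c\|_\infty)$-tie for $c_k$. By Lemma \ref{lem:tie}, for fixed $k$ and $R$ the costs for which $c_k$ has an $(R,0)$-tie form a closed set. Hence the twisted costs form a $G_\delta$.

Bounded smooth functions are uniformly dense in the bounded continuous ones. If we add to such a function the bounded cost
\[
\eps\an{\arctan(x_0,\dots,x_{n-1}),g(x_n)},\qquad\eps>0,
\]
with $\arctan$ applied to each coordinate, the result is twisted by Proposition \ref{prop:lac}. So the twisted costs are dense, and Theorem \ref{thm:twist} concludes.
\end{proof}

The negative part of Theorem \ref{thm:sharp} rests on the following statement on the line, proved in Section \ref{sec:smooth}. We call a martingale transport \emph{optimal} if it solves \eqref{eq:P} for its own marginals.

\begin{proposition}\label{prop:smooth}
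Let $c:\bR^2\to\bR$ have a locally Lipschitz gradient. There is a compactly supported optimal martingale transport which has an absolutely continuous second marginal and is not induced by a map.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose that $\omega(\delta)/\delta\to\infty$. Choose $N_l\geq1$ with $N_{l+1}\geq(l+1)N_l$ and $N_l\,\omega(1/N_l)\geq2^l\,l!$. The derivative of the $l$-th term of \eqref{eq:g} is bounded by $l!/N_l$ and is $l!$-Lipschitz. Between points at distance $\delta$ it therefore varies by at most
\[
2\,l!\min\{\delta,1/N_l\}\leq2^{1-l}\omega(\delta),
\]
because $\omega$ is non-decreasing and $\omega(\delta)/\delta$ is non-increasing. So $Dg$ has modulus $2\omega$, and $c_*$ has the required regularity. The proof of Theorem \ref{thm:main} shows that it is a Brenier cost for this choice of $N_l$.

If $\omega(\delta)/\delta$ does not tend to infinity, it is bounded. So it remains to prove the last assertion. Let $c$ have a locally Lipschitz gradient, and for $w\in[0,1]^{d-1}$ define a cost on $\bR^2$ by
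\[
c^w(x,y):=c\big((w,x),\dots,(w,x),(w,y)\big).
\]
For each integer $N$, consider the pairs $(w,\pi)$ in which $\pi$ is supported in $[-N,N]^2$ and has the properties in Proposition \ref{prop:smooth} for $c^w$. These pairs form a Borel set. Indeed, the martingale property is closed and absolute continuity is a Borel property. The optimal value is upper semicontinuous in $w$ and in the marginals, by compactness. Finally, $\pi$ is induced by a map exactly when the upper semicontinuous function $\pi\mapsto\inf_{u\in C_b}\int|x-u(y)|^2d\pi$ vanishes.

By Proposition \ref{prop:smooth}, for some $N$ the projection of this set on the $w$-variable has positive measure. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke} gives a measurable selection $w\mapsto\pi_w$ on a set of positive measure. Let $W$ be uniform on that set, and given $W$ let $(\xi,\xi')$ have law $\pi_W$. (For $d=1$ there is no variable $w$ and no selection is needed.) Put
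\[
X_0=\dots=X_{n-1}:=(W,\xi),\qquad X_n:=(W,\xi').
\]
The law of $X_n$ is absolutely continuous, and this martingale is not induced by a map. Comparing second moments, any martingale with the same marginals is constant up to time $n-1$ and keeps its first $d-1$ coordinates fixed. Given these coordinates $w$, it is a competitor of $\pi_w$. Hence our martingale is a maximiser.
\end{proof}

\section{Proofs of the auxiliary results}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:needle}}\label{sec:needle}

By compactness of $E$, there are finitely many distinct affine functions $a_i$, supporting $\Phi$ at points $x_i\in K$, such that $\Phi-\max_ia_i<M$ on $E$. The sets
\[
W_i:=\{y\in B_R:\ a_i(y)\geq a_j(y)\text{ for all }j,\ \ \Phi(y)-a_i(y)\leq M\}
\]
are compact and convex. They cover $E$, their pairwise intersections are null, and $x_i\in W_i$.

For a unit vector $v$, let $\rho_i(v)$ be the length of the segment $W_i\cap(x_i+\bR_+v)$, and let $L_i(v)$ be the length of its intersection with $E$. Put $L:=\sup_{i,v}L_i(v)$. If $\rho_i(v)<r$ then $L_i(v)=0$, so $L_i(v)\leq L\rho_i(v)/r$ in all cases. Polar coordinates centred at $x_i$ give
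\[
|E\cap W_i|\leq\int_{\mathbb S^{d-1}}\rho_i(v)^{d-1}L_i(v)\,dv\leq\frac Lr\int_{\mathbb S^{d-1}}\rho_i(v)^d\,dv=\frac{dL}{r}|W_i| .
\]
Summing over $i$ yields $|E|\leq dL|B_R|/r$. Take a segment with $L_i(v)\geq L/2$, and $a=a_i$. \qed

\subsection{Proof of Proposition \ref{prop:lac}}\label{sec:lac}

Write $\tau_l:=l!/N_l^2$, and let $g_l$ be the sum of the first $l-1$ terms of \eqref{eq:g}. We will use the bounds
\begin{equation}\label{eq:scales}
\sum_{l'>l}\tau_{l'}\leq\frac{\tau_l}{l},\qquad\sum_{l'<l}\tau_{l'}N_{l'}^2\leq2(l-1)!\,.
\end{equation}
The first follows from $\tau_{l+1}\leq\tau_l/(l+1)$.

Suppose that Definition \ref{def:twist} fails for a line $y(t)=\bar y+tv$ and a compact set $\Gamma$. Since $\chi$ is injective, there are a coordinate $j$, rationals $r_0<r_1$ and $R>0$ with the following property. For a set of $t\in[-R,R]$ of positive measure, each of the compact sets
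\[
\Gamma_0:=\Gamma\cap\{\chi^j(z)\leq r_0\},\qquad\Gamma_1:=\Gamma\cap\{\chi^j(z)\geq r_1\}
\]
contains a maximiser. For $\xi\in\bR^{dn}$ and $\iota=0,1$, put
\[
F_\iota(t,\xi):=\max_{(z,\alpha,\beta)\in\Gamma_\iota}\big\{b_0(z,y(t))+\an{\chi(z),\xi}+\alpha+\beta t\big\},\qquad H:=F_1-F_0 .
\]
Then $S:=\{t\in[-R,R]:H(t,g(y(t)))=0\}$ has positive measure. The function $H$ is Lipschitz in $\xi$, uniformly in $t$. With $\rho:=r_1-r_0$, the definition of $\Gamma_0$ and $\Gamma_1$ gives
\begin{equation}\label{eq:mono}
s\big(H(t,\xi+se_j)-H(t,\xi)\big)\geq\rho s^2\qquad\text{for all }s\in\bR .
\end{equation}

Choose $i$ with $v^i\neq0$, and let $l\to\infty$ through the indices with $(i_l,j_l)=(i,j)$. Below, $C$ denotes constants independent of $l$. Put
\[
\theta(t):=\cos(N_ly^i(t)),\qquad\delta:=\frac{\pi}{N_l|v^i|},\qquad w(t):=H(t,g_l(y(t))).
\]
Write $\Delta_\delta w(t):=w(t+\delta)+w(t-\delta)-2w(t)$. We bound $\int_{-R}^R|\Delta_\delta w|$ from below and from above.

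\smallskip
\emph{Lower bound.} By the first inequality in \eqref{eq:scales},
\[
\big|H\big(t,\,g_l(y(t))+\tau_l\theta(t)e_j\big)\big|\leq C\tau_l/l\qquad\text{for }t\in S .
\]
So \eqref{eq:mono} with $s=\tau_l\theta(t)$ gives $-\theta w\geq\rho\tau_l\theta^2-C\tau_l/l$ on $S$. Since $\theta(t\pm\delta)=-\theta(t)$, on $S_\delta:=S\cap(S+\delta)\cap(S-\delta)$ we get
\[
|\Delta_\delta w|\geq\theta\,\Delta_\delta w\geq4\rho\tau_l\theta^2-C\tau_l/l .
\]
Now $|S\setminus S_\delta|\to0$ by continuity of translations, and $\int_S\theta^2\to|S|/2$ by the Riemann--Lebesgue lemma. Therefore
\begin{equation}\label{eq:lower}
\int_{-R}^R|\Delta_\delta w|\,dt\geq\big(2\rho|S|-o(1)\big)\tau_l .
\end{equation}

\emph{Upper bound.} Let $w_\iota(t):=F_\iota(t,g_l(y(t)))$, so that $w=w_1-w_0$. We have $|w_\iota|\leq C$ on $[-R-2,R+2]$. By the second inequality in \eqref{eq:scales} and the semiconvexity of $b_0$, the function
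\[
\tilde w_\iota(t):=w_\iota(t)+C(l-1)!\,t^2
\]
is a maximum of convex functions on this interval. So it is convex there, and hence $C(l-1)!$-Lipschitz on $[-R-1,R+1]$. For $\delta\leq1$, the non-negative function $\Delta_\delta\tilde w_\iota$ satisfies
\[
\int_{-R}^R\Delta_\delta\tilde w_\iota\,dt=\Big(\int_R^{R+\delta}-\int_{-R}^{-R+\delta}\Big)\big(\tilde w_\iota(t)-\tilde w_\iota(t-\delta)\big)\,dt\leq C(l-1)!\,\delta^2 .
\]
Since $\Delta_\delta(t^2)=2\delta^2$, it follows that
\[
\int_{-R}^R|\Delta_\delta w|\,dt\leq C(l-1)!\,\delta^2\leq C\tau_l/l .
\]
This contradicts \eqref{eq:lower} for large $l$. \qed

\subsection{Proof of Proposition \ref{prop:smooth}}\label{sec:smooth}

In this section subscripts $x$ and $y$ denote partial derivatives. Define
\begin{align*}
B(x;p,q)&:=c(x,q)-c(x,p)-c_y(x,p)(q-p),\\
D(x;p,q)&:=B(x;p,q)-B(p;p,q).
\end{align*}
The function $D$ does not change if we add to $c$ a function of $y$ alone. We distinguish two cases according to its sign.

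\medskip
\noindent\textbf{Case 1: $D(x;p,q)\leq0$ whenever $x$ lies between $p$ and $q$.}
We show that the cost is trivial. Put $Q(x,y):=B(x;x,y)$. Then $Q$ and $Q_y$ are continuous, and locally $Q=O(|y-x|^2)$ and $Q_y=O(|y-x|)$. Since $Q(x,\cdot)-c(x,\cdot)$ is affine, the hypothesis reads
\begin{equation}\label{eq:case1}
Q(x,q)-Q(x,p)-Q_y(x,p)(q-p)\leq Q(p,q)\qquad\text{for $x$ between $p$ and $q$.}
\end{equation}
Choose $h_m\downarrow0$ along which the functions $x\mapsto2Q(x,x\pm h_m)/h_m^2$ converge weakly-$*$ in $L^\infty_{\rm loc}$, to limits $\kappa_\pm$.

Fix $y<q$. For $x\in(y,q)$ and $p=x-s$ with $s>0$ small, \eqref{eq:case1} gives
\[
-Q_y(x,x-s)(q-x)\leq Q(x-s,q)-Q(x,q)+O(s^2).
\]
The integral of the right side over $x\in(y,q)$ is $sQ(y,q)+o(s)$. Integrating also over $s\in(0,h)$, we get
\[
\int_y^q(q-x)Q(x,x-h)\,dx\leq\tfrac12h^2Q(y,q)+o(h^2).
\]
Letting $h=h_m\to0$ gives the first inequality below, and the second follows by reflection:
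\begin{equation}\label{eq:kappa}
\begin{aligned}
Q(y,q)&\geq\int_y^q(q-x)\kappa_-(x)\,dx&&\text{if }y<q,\\
Q(y,q)&\geq\int_q^y(x-q)\kappa_+(x)\,dx&&\text{if }q<y .
\end{aligned}
\end{equation}
Take $q=y\pm h_m$ in \eqref{eq:kappa}, divide by $h_m^2/2$ and pass to the weak limit in $y$. This gives $\kappa_+\geq\kappa_-$ and $\kappa_-\geq\kappa_+$. Let $a$ satisfy $a''=\kappa_+=\kappa_-$, and replace $c$ by $c-a(y)$. Then \eqref{eq:case1} still holds, $\kappa_\pm=0$, and $Q\geq0$ by \eqref{eq:kappa}.

Taking $q=x$ in \eqref{eq:case1} gives
\[
(p-x)Q_y(x,p)\leq Q(x,p)+Q(p,x).
\]
Fix $N>0$, and for $0<h<2N$ put
\[
I(h):=\int_{-N}^{N-h}Q(x,x+h)\,dx+\int_{-N+h}^NQ(x,x-h)\,dx .
\]
The boundary terms in $I'(h)$ are non-positive because $Q\geq0$. So the last inequality yields $I'(h)\leq2I(h)/h$. Thus $I(h)/h^2$ is non-negative and non-increasing. It tends to $0$ along $h_m$, so it vanishes identically. Hence $Q\equiv0$.

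The original cost is therefore $a(y)$ plus a function which is affine in $y$, and every compactly supported martingale transport is optimal. We may take $X$ uniform on $[0,4]$ and $Y=X\pm1$ with an independent symmetric sign.

\medskip
\noindent\textbf{Case 2: $D(x;p,q)>0$ for some $x$ between $p$ and $q$.}
By reflection and continuity we may assume $p<x<q$. Put $G:=c_x$, which is locally Lipschitz. Let $r(x,y;p,q)$ be $G(x,y)$ minus the affine function of $y$ which agrees with $G(x,\cdot)$ at $p$ and $q$. Let $\sigma_0$ and $\sigma_1$ be the derivatives of $r$ in $y$ at $y=p$ and at $y=q$. They exist for almost every $(x,p,q)$.

\smallskip
\emph{Step 1: non-degenerate triples.} The mixed second derivatives of $c$ agree almost everywhere, so $\partial_xD=-(q-p)\sigma_0$ almost everywhere. We have $D(p;p,q)=0$. Hence, for $(p,q)$ in a non-empty open set, $x\mapsto\max\{D,0\}$ is Lipschitz and non-constant on $[p,q]$. By Fubini's theorem, the set $\{p<x<q,\ D>0,\ \sigma_0\neq0\}$ has positive measure.

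For almost every $(x,q)$, the function
\[
p\mapsto(q-p)\sigma_1=G(x,p)-G(x,q)-G_y(x,q)(p-q)
\]
is locally Lipschitz, with derivative $\sigma_0-\sigma_1$. This derivative vanishes almost everywhere on the zero set of the function. So $\sigma_1\neq0$ almost everywhere on $\{\sigma_0\neq0\}$.

By countable additivity there are signs $\iota_0,\iota_1\in\{-1,1\}$, a number $\eta>0$ and a compact set $\Sigma\subset\{p<x<q,\ D>0\}$ of positive measure on which
\begin{equation}\label{eq:signs}
\iota_0\,s\,r(x,p+s;p,q)\geq\eta s^2,\qquad\iota_1\,s\,r(x,q+s;p,q)\geq\eta s^2\qquad\text{for }|s|\leq\eta .
\end{equation}

\emph{Step 2: two graphs.} Take $N$ with $\Sigma\subset[-N,N]^3$. Let $L>0$ be a Lipschitz constant of $\nabla c$ on $[-N,N]^2$, and put $\eps:=\eta/(4L)$. By Fubini's theorem there are affine functions $p(x)$ and $q(x)$, with slopes $\iota_0\eps$ and $\iota_1\eps$, such that
\[
J:=\{x:(x,p(x),q(x))\in\Sigma\}
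\]
has positive measure. As in \cite{HT}, we obtain dual functions by integrating the first order conditions. On the convex hull of $J$ choose $\alpha$ and $\beta$ so that $u(x,y):=c(x,y)+\alpha(x)+\beta(x)y$ satisfies
\[
u_x(x,y)=r\big(x,y;p(x),q(x)\big).
\]

By the Lebesgue density theorem, there is a compact set $J'\subset J$ of positive measure such that every interval with endpoints in $J'$ has at most the fraction $\theta:=\eta/(4\eta+8L)$ of its length outside $J$. Shrinking $J'$, we may also assume that:
\begin{itemize}
\item $\eps\operatorname{diam}J'\leq\eta$;
\item $p(J')$ lies strictly to the left of $J'$, and $q(J')$ strictly to the right;
\item $D(x_2;p(x_2),q(x_1))>0$ for all $x_1,x_2\in J'$.
\end{itemize}

Let $x_1,x_2\in J'$, and let $x$ lie between them. Apply \eqref{eq:signs} with $s=\iota_0\eps(x_1-x)$, and use that $r$ is $2L$-Lipschitz in $y$. This gives
\[
\operatorname{sign}(x_1-x)\,u_x(x,p(x_1))\geq\begin{cases}\eta\eps|x_1-x|&\text{if }x\in J,\\-2L\eps|x_1-x|&\text{otherwise.}\end{cases}
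\]
Integrating in $x$, and using the values of $\theta$ and $\eps$, we find
\begin{equation}\label{eq:gap}
\begin{aligned}
u(x_1,p(x_1))-u(x_2,p(x_1))&\geq\Big(\frac\eta2-(\eta+2L)\theta\Big)\eps(x_1-x_2)^2\\
&=L\big(p(x_1)-p(x_2)\big)^2 .
\end{aligned}
\end{equation}
In the same way,
\begin{equation}\label{eq:gapq}
u(x_1,q(x_1))\geq u(x_2,q(x_1)).
\end{equation}

\emph{Step 3: adding resting mass.} Define $\psi$ on $p(J')\cup q(J')$ by $\psi(p(x)):=u(x,p(x))$ and $\psi(q(x)):=u(x,q(x))$. For $x\in J'$ put $\ell_x(y):=\alpha(x)+\beta(x)y$. For $x=p(x_2)$ with $x_2\in J'$, let $\ell_x$ be the affine function for which $c(x,\cdot)+\ell_x$ is tangent to $u(x_2,\cdot)$ at $x$. In the latter case
\[
c(x,y)+\ell_x(y)-u(x_2,y)=-D(x_2;x,y).
\]
The right side is at most $L(y-x)^2$ for $y\in p(J')$, and it is negative for $y\in q(J')$. Together with \eqref{eq:gap} and \eqref{eq:gapq}, this gives
\begin{equation}\label{eq:cert}
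c(x,y)+\ell_x(y)\leq\psi(y)\qquad\text{for all }x\in J'\cup p(J'),\ y\in p(J')\cup q(J').
\end{equation}
Equality holds at $(x,p(x))$, $(x,q(x))$ and $(p(x),p(x))$ for every $x\in J'$.

Let $\xi$ be uniform on $J'$, and toss an independent fair coin. On heads, put $X=Y=p(\xi)$. On tails, put $X=\xi$, and let $Y$ take the values $p(\xi)$ and $q(\xi)$ with conditional mean $\xi$. This is a compactly supported martingale. The law of $Y$ is absolutely continuous, because $p$ and $q$ are non-constant affine functions.

For any martingale with the same marginals, \eqref{eq:cert} bounds the expected cost by $\bE\psi(Y)-\bE\ell_X(X)$. This bound depends only on the marginals, and our martingale attains it, so it is optimal. Given $Y=p(x)$ with $x\in J'$, both $X=x$ and $X=p(x)$ have positive probability. Hence it is not induced by a map. \qed

\end{document}
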